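# Uniqueness and Stability of Radionic Non-uniform Black Strings

Claude

*Autonomous unpublished manuscript*

## Abstract

Charged black strings with radion hair are studied in the low energy effective theory of the two-brane system. It is proved that exactly one static spherical solution exists for every dilaton coupling, charge, horizon radius and asymptotic brane separation. This solution has no growing linear mode in any multipole. It also has the least mass among spherically symmetric configurations with the same horizon area. The proofs are analytic.

## 1 Introduction

In the Randall–Sundrum two-brane model [1], a large black hole on the brane extends across the bulk as a black string. Tamaki, Kanno and Soda [2] placed a dilaton and a Maxwell field on the positive tension brane. They found numerically non-uniform strings that carry radion hair, and argued for stability from the absence of turning points in the computed curves of inverse temperature against mass. That test covers only the sampled parameters and does not probe non-spherical perturbations. Here we settle existence, uniqueness and linear mode stability for all parameters.

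We use the same effective action [2,3],

$$
S=\frac1{2\kappa^2}\int d^4x\sqrt{-h}\left[\Psi R-\frac{3(\nabla\Psi)^2}{2(1-\Psi)}\right]-\int d^4x\sqrt{-h}\left[\frac{(\nabla\phi)^2}{2}+\frac{e^{-2a\phi}}4F^2\right].
$$

Here $\Psi=1-e^{-2d/\ell}$, where $d$ is the brane separation and $\ell$ is the AdS radius. Put $g=\Psi h$, $\varphi=\kappa\phi/\sqrt2$ and $\alpha=\sqrt2a/\kappa>0$, and absorb $\kappa/\sqrt2$ into $F$. Define $\psi>0$ by $\Psi=\cosh^{-2}k\psi$ with $k=1/\sqrt3$. Then

$$
S=\frac1{2\kappa^2}\int d^4x\sqrt{-g}\,\left(R-2|\nabla\Phi|^2-ZF^2\right),\qquad Z=e^{-2\alpha\varphi}. \tag{1}
$$

The field $\Phi=(\psi,\varphi)$ takes values in the hyperbolic plane $d\psi^2+\Psi^{-1}d\varphi^2$, of curvature $-1/3$. We measure masses as lengths and consider the static ansatz

$$
ds^2=-f\,dt^2+f^{-1}d\rho^2+r(\rho)^2d\Omega^2,\qquad F=Q\,\epsilon,
$$

where $\epsilon$ is the area form of the unit sphere. The electric case follows by duality. We prove three statements.

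**(I)** For every $\alpha>0$, $Q\neq0$, $r_H>0$ and $0<\Psi_\infty<1$, there is exactly one asymptotically flat solution of this form with $\varphi_\infty=0$ and a regular horizon of radius $r_H$. Its mass $M$ is smooth and strictly increasing in $r_H$.

**(II)** Every growing linear mode of this solution, of any multipole and either parity, is pure gauge.

**(III)** This solution minimizes the mass among spherically symmetric data with the same charge, asymptotic scalars and horizon radius. The precise hypotheses are in Sec. 2.4.

Earlier stability results concern other backgrounds or fewer perturbations. The dilatonic black holes [4], which arise at $\Psi\equiv1$, were studied by Holzhey and Wilczek [5]. Master equations for one scalar field were derived in [6], with a stability proof for the vector sector of those black holes. A different two-scalar model was examined, partly numerically, under radial perturbations [7]. Vacuum solutions of the two-brane theory were tested under monopole perturbations [8]. We know of no perturbative stability proof for the radionic strings, which have no known closed form.

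We borrow several tools. The static reduction follows [9]. The splitting of the perturbation energy into kinetic and potential parts, and the horizon gauge, follow [10]. The foliation used to evaluate the potential energy is that of Geroch and Jang [11]. What is new is the control of the background by differential inequalities, and its use to prove positivity. We first work on the brane and then turn to the bulk.

## 2 View from the Brane

### 2.1 Radion as a Unique Hair

A prime denotes $d/d\rho$. The Einstein equations give $(fr^2)''=2$, so we may write $\Delta:=fr^2=\rho^2-c^2$ with the horizon at $\rho=c$. With $q:=Q^2Z/r^2$, the remaining equations are

$$
\begin{gathered}
(\tfrac12r^2f')'=q,\qquad (\Delta\varphi'/\Psi)'=-\alpha q,\qquad (\Delta\psi')'=-\frac{\Psi_\psi}{2\Psi^2}\Delta\varphi'^2,\\
(\tfrac12r^2f')^2+\Delta^2|\Phi'|^2=c^2+\Delta q .
\end{gathered}\tag{2}
$$

If $c=0$, the dilaton equation would force $q=0$ at the horizon. Hence $c>0$. The function $u:=\frac12r^2f'-c$ increases from zero, and regularity gives $\Delta\varphi'=-\alpha\Psi u$ and $\psi'(c)=0$. Define

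$$
\eta=\frac uc,\quad p=\frac{\Delta\psi'}u,\quad A=\alpha^2\Psi,\quad E=1+A+p^2,\quad D=E+\frac2\eta .
$$

The last equation of (2) reads $\Delta q=Du^2$. Writing a dot for $\eta\,d/d\eta$, we obtain the closed system

$$
\dot\psi=\frac pD,\qquad \dot p=-p-\frac{A_\psi}{2D},\qquad\text{and hence}\quad \dot D=-\frac2\eta-2p^2. \tag{3}
$$

We will use

$$
A_\psi=-2kA\sqrt{1-\Psi},\qquad A_{\psi\psi}=\tfrac13A(4-6\Psi)\le\tfrac43A .
$$

With $\psi(0)=\psi_H$ and $p(0)=0$, the system becomes

$$
\psi=\psi_H+\int_0^\eta\frac{p\,d\eta}{2+\eta E},\qquad p=\frac1\eta\int_0^\eta\frac{-\eta A_\psi\,d\eta}{2(2+\eta E)} .
$$

This is a contraction for small $\eta$, so it has a unique solution, analytic in $\eta$ and $\psi_H$. For $\psi_H>0$ the last integrand lies between $0$ and $k$. Thus

$$
0<p<k,
$$

$\psi$ increases, and the solution exists for all $\eta$. For $\psi_H=0$ we have $\psi\equiv0$.

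The other fields follow by quadrature. Set

$$
\theta=\frac{\rho-c}{\rho+c},\qquad \sigma=\int_0^\eta\frac{d\eta}{2+\eta E},\qquad x=\frac12\ln\frac{\eta^2D}4-\sigma .
$$

Using $d\rho/\Delta=d\eta/(c\eta^2D)$ and $r'/r=(\rho-c-u)/\Delta$, we find

$$
\frac{\dot\theta}\theta=\frac2{\eta D},\qquad 1-\theta=\frac{r_He^{-\sigma}}r,\qquad \frac{Q^2Z}{r_H^2}=\frac{e^{2x}}\theta,\qquad \dot x=\frac{A+1/\eta}D. \tag{4}
$$

Conversely, (3) and (4) give a solution of (2) with a regular horizon for any integration constant in $\theta$. This constant is equivalent to $q_H=\lim_{\eta\to0}\eta/2\theta$, while $c$ only normalizes $t$.

The solution is asymptotically flat exactly when $\theta$ reaches $1$ at a finite value $\eta_\infty$, and every $\eta_\infty>0$ can be arranged. In that case $c=\frac12r_He^{-\sigma(\eta_\infty)}$ and $M=c(1+\eta_\infty)$. The boundary conditions at infinity become

$$
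x(\eta_\infty,\psi_H)=\ln(|Q|/r_H),\qquad \psi(\eta_\infty,\psi_H)=\psi_\infty. \tag{5}
$$

The function $x$ increases with $\eta$ from $-\infty$ to $+\infty$. Indeed, if it were bounded above, $\int_1^\infty A\,d\eta/\eta$ would converge. Since $\dot p+p\le kA$, the integral $\int_1^\infty p\,d\eta/\eta$ would converge too. Then $\psi$ would be bounded and $A$ bounded away from zero, a contradiction.

Now let $\delta$ denote $\partial/\partial\psi_H$ at fixed $\eta$. We claim that, for $\psi_H>0$ and $\eta>0$,

$$
\delta\psi>0,\qquad\delta\sigma>0,\qquad\delta x<0. \tag{6}
$$

As long as $\delta\psi>0$, the ratio $\varpi=\delta p/\delta\psi$ satisfies

$$
D\dot\varpi=-\varpi^2-D\varpi-\tfrac12A_{\psi\psi}+\frac{(2p\varpi+A_\psi)^2}{2D},\qquad \varpi(0)=0 .
$$

At $\varpi=-1$ the right side is at least $D-1-\frac23A>0$. Hence $\varpi>-1$.

At a first zero of $\delta\psi$ we would therefore have $\delta p\ge0$, and in fact $\delta p>0$ by uniqueness for linear equations. This gives $\delta\dot\psi=(D-2p^2)\delta p/D^2>0$, which is impossible at a first zero. So $\delta\psi>0$ everywhere.

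Next, (3) gives

$$
(\eta^2\delta D)^{\textstyle\cdot}=2\eta^2A_\psi\,\delta\psi<0,
$$

so $\delta D<0$. The definitions of $\sigma$ and $x$ now give the rest of (6).

The first equation of (5) determines $\eta_\infty$ as a smooth function of $\psi_H$. The resulting value of $\psi(\eta_\infty)$ vanishes at $\psi_H=0$ and exceeds $\psi_H$ otherwise. Its derivative is $\delta\psi-\dot\psi\,\delta x/\dot x>0$. Hence (5) has exactly one solution, and it depends smoothly on the parameters. This proves existence and uniqueness.

For stability we need bounds on this solution. Define $z=u/(\rho-c)$, which equals $q_H$ at the horizon and vanishes at infinity. It satisfies

$$
\begin{gathered}
\dot z=\frac{Ez-1}D,\qquad \frac{r'}r=\frac{1-z}{\rho+c},\\
q=\theta Ez^2+(1-\theta)z,\qquad \Delta|\Phi'|^2=\theta(A+p^2)z^2 .
\end{gathered}\tag{7}
$$

Let $G=G_0+G_1A$ with positive constants $G_0,G_1$. At a point where $Gz=1$,

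$$
D\,(Gz)^{\textstyle\cdot}=1+A-G+p^2+\frac{G_1A_\psi p}G\ \ge\ 1+A-G-\frac{G_1^2A^2}{3G^2}.
$$

The right side is positive for $G=A+\frac23$. It is also positive for $G=1+\frac34A$, because then $G^2\ge3A$. In both cases $Gz$ can cross $1$ only upward. Since $Gz\to0$ at infinity, we conclude that

$$
z\le\frac1{A+\frac23},\qquad z\le\frac1{1+\frac34A}<1. \tag{8}
$$

In particular $r'>0$, including at the horizon.

From now on $G=A+\frac23$. Inserting (8) and $p^2<\frac13$ into (7) yields

$$
q\le\frac{G+\frac23}{G^2},\qquad qA\le1-\frac4{9G^2},\qquad \Delta|\Phi'|^2\le\frac{A+\frac13}{(1+\frac34A)^2}\le\frac49. \tag{9}
$$

### 2.2 Stability under Spherical Perturbations

By a *growing mode* we mean a solution of the linearized equations of (1) that is proportional to $e^{\lambda t}$, with $\mathrm{Re}\,\lambda>0$, and has a definite multipole number $j$. It must be smooth across the future horizon. At spatial infinity it must decay, with its derivatives, faster than any power, as outgoing waves with $\mathrm{Re}\,\lambda>0$ do. We write $\xi=\delta\Phi$. Derivatives of target space vectors are covariant.

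For $j=0$ the charges are constants, so $F$ is unperturbed. Since $r'>0$, we can set $\delta r=0$ while keeping $\xi$ smooth on the future horizon. Write

$$
ds^2=-\mu e^{2\chi}dt^2+\frac{dr^2}\mu+r^2d\Omega^2,\qquad \mu=1-\frac{2m}r,\qquad \Phi_*=\frac{\Phi_t}{\mu e^{\chi}} .
$$

The field equations are

$$
\begin{gathered}
m_r=\tfrac12\mu r^2(|\Phi_r|^2+|\Phi_*|^2)+\tfrac12q,\qquad m_t=\mu r^2\langle\Phi_r,\Phi_t\rangle,\\
\chi_r=r(|\Phi_r|^2+|\Phi_*|^2),\\
r^2e^{-\chi}\nabla_t\Phi_*=\mu r^2\nabla_r\Phi_r+(2r-2m-qr)\Phi_r-\tfrac12q\,\mathrm{grad}\ln Z .
\end{gathered}\tag{10}
$$

On the background, $e^\chi=1/r'$ and $\mu=\theta(1-z)^2$.

For a mode, the $m_t$ equation gives $\delta m=\mu r^2\langle\Phi_r,\xi\rangle$. Substituting this into the linearized scalar equation, we obtain

$$
\lambda^2\frac{r^2}f\,\xi=(\Delta\xi')'-\mathcal U\xi. \tag{11}
$$

Here $\mathcal U$ is the symmetric matrix defined by

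$$
\begin{aligned}
\langle\xi,\mathcal U\xi\rangle={}&\tfrac13\Delta|\xi\wedge\Phi'|^2+\frac q{2Z}\mathrm{Hess}Z(\xi,\xi)\\
&+2qr\,d\ln Z(\xi)\,\langle\Phi_r,\xi\rangle-2r^2(1-q)\langle\Phi_r,\xi\rangle^2 .
\end{aligned}
$$

Next consider a variation through static solutions at fixed $Q$. The linearized $m_r$ equation and the background equations show that

$$
e^\chi\left(\delta m-\mu r^2\langle\Phi_r,\xi\rangle\right)=\frac c{r_H}\,\delta r_H. \tag{12}
$$

The left side is independent of $r$, and we evaluated it at the horizon using $\delta m=\frac12(1-q_H)\delta r_H$.

At infinity, with $\Phi_\infty$ fixed, (12) is the first law $dM/dr_H=c/r_H>0$. This completes (I). It also shows that $T_H=c/2\pi r_H^2$ is a smooth function of $M$. The turning points sought in [2] therefore never occur.

Now fix $r_H$ and vary the two horizon values of $\Phi$. By (12), the resulting $2\times2$ matrix $\Xi=\partial\Phi/\partial\Phi_H$, taken at fixed $r$, solves (11) with $\lambda=0$. We show that it is invertible at every $r>r_H$.

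By (4), the static solutions can equally be labelled by $\psi_H$ and by the value of $\eta$ at the radius $r$. The change of labels is smooth in both directions because $r'>0$. At this radius,

$$
\ln\frac{|Q|\sqrt Z}{r_H}=\tilde x:=x-\frac12\ln\left(1-\frac{r_He^{-\sigma}}r\right).
$$

Differentiate at fixed $r$ and use $z=\eta(1-\theta)/2\theta$. This gives

$$
\dot{\tilde x}=\frac1D\left(A+\frac{1-z}\eta\right)>0,\qquad \delta\tilde x=\delta x-\frac{1-\theta}{2\theta}\,\delta\sigma<0 .
$$

Together with (6), we obtain

$$
\frac{\partial(\tilde x,\psi)}{\partial(\ln\eta,\psi_H)}=\dot{\tilde x}\,\delta\psi-\dot\psi\,\delta\tilde x>0\qquad\text{whenever }z<1. \tag{13}
$$

Thus $\Xi$ is invertible.

The constant Wronskian $\Delta(\Xi^T\Xi'-\Xi'^T\Xi)$ vanishes at the horizon, so $\Xi'\Xi^{-1}$ is symmetric. For compactly supported $\xi$, Jacobi's identity then reads

$$
\int\left(\Delta|\xi'|^2+\langle\xi,\mathcal U\xi\rangle\right)d\rho=\int\Delta\,|\xi'-\Xi'\Xi^{-1}\xi|^2d\rho\ \ge0 .
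$$

A growing mode vanishes as a positive power of $\rho-c$ at fixed $t$, and decays rapidly at infinity. The inequality therefore extends to it by cutting off.

Multiplying (11) by $\bar\xi$ and integrating, we find that either $\lambda^2\le0$ or $\xi=0$. The first is excluded by $\mathrm{Re}\,\lambda>0$. If $\xi=0$, then $\delta m=0$ and $\delta\chi$ depends only on $t$, so the mode is pure gauge.

### 2.3 Stability under Non-spherical Perturbations

Let $j\ge1$ and $L=j(j+1)\ge2$. We treat both parities together. Write $H_{\mu\nu}=\delta g_{\mu\nu}$ and $\Theta=g^{IJ}H_{IJ}$, where $I,J$ are angular indices. The strategy is to choose a gauge in which the kinetic and potential energies are both non-negative.

**The horizon.** Use the ingoing time $v$, and let $\kappa_H$ be the surface gravity. On the horizon, a gauge vector $\zeta\propto e^{\lambda v}$ produces the changes

$$
\begin{gathered}
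H_{vv}\to H_{vv}+2(\lambda-\kappa_H)\zeta_v,\qquad H_{vI}\to H_{vI}+\lambda\zeta_I+\partial_I\zeta_v,\\
\Theta\to\Theta+2\nabla^I\zeta_I+4(r'/r)\zeta_v ,
\end{gathered}
$$

where $\nabla_I$ is the derivative on the horizon sphere. The linearized $vv$ Einstein equation there is

$$
\lambda(\lambda-\kappa_H)\Theta-2(\lambda-\kappa_H)\nabla^IH_{vI}-\left(\frac L{r^2}+\frac{2\lambda r'}r\right)H_{vv}=0. \tag{14}
$$

When $H_{vv}=H_{vI}=0$, this is the Raychaudhuri equation. Gauge invariance fixes the other terms for $\lambda\ne\kappa_H$. The coefficients are polynomial in $\lambda$, so the formula also holds at $\lambda=\kappa_H$.

If $\lambda\neq\kappa_H$, we gauge away $H_{vv}$ and $H_{vI}$, and (14) gives $\Theta=0$. If $\lambda=\kappa_H$, then (14) gives $H_{vv}=0$. We then remove $H_{vI}$ with $\zeta_I$, and remove $\Theta$ with $\zeta_v$, which changes it by $(2L/\lambda r^2+4r'/r)\zeta_v$. In either case all three quantities vanish on the horizon.

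For the vector potential we take $\delta\mathcal A_\mu=\delta F_{t\mu}/\lambda$. Put $\varepsilon=\sqrt{\rho-c}$ and $s=\min(1,\mathrm{Re}\,\lambda/\kappa_H)$. In static coordinates, at fixed $t$, we then have

$$
\begin{gathered}
H_{tt},\,H_{tI},\,\Theta=O(\varepsilon^{s+2}),\qquad H_{\rho\rho}=O(\varepsilon^{s-2}),\\
H_{t\rho},\,H_{\rho I},\,H_{IJ},\,\xi,\,\delta\mathcal A_i=O(\varepsilon^s).
\end{gathered}\tag{15}
$$

Such estimates, here and below, also hold after applying $\varepsilon\partial_\varepsilon$ near the horizon or $\rho\partial_\rho$ near infinity.

**The exterior gauge.** Let $N$ and $\beta^i$ be the lapse and shift. The velocities are the extrinsic curvature $K_{ij}$ and

$$
\Pi=\frac{\Phi_t-\beta^i\partial_i\Phi}N,\qquad \mathcal E_i=\frac{F_{ti}-\beta^jF_{ji}}N .
$$

They vanish on the background, so their perturbations are invariant under spatial gauge transformations.

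Let $Y$ be the spherical harmonic of the mode and $\hat\nabla$ the derivative on the unit sphere. Define

$$
\Gamma=2frr'=2(\rho-c)(1-z),\qquad \Lambda=\exp\int\frac{L\,d\rho}\Gamma .
$$

Then $\Lambda\sim\varepsilon^{L/(1-q_H)}$ at the horizon and $\Lambda\sim\rho^{L/2}$ at infinity. We suppress the factor $e^{\lambda t}$, and the factor $Y$ in scalar amplitudes.

First apply the gauge vector $XY\partial_\rho+W\hat\nabla^IY\partial_I$. If $h_1\partial_IY$ is the gradient part of $H_{\rho I}$, we achieve $\Theta=0$ and $\hat\nabla^IH_{\rho I}=0$ by solving

$$
X=-f(h_1+r^2W'),\qquad \Gamma W'+LW=S_1:=\tfrac12\Theta-2fh_1r'/r .
$$

We take

$$
W=\Lambda^{-1}\int_c^\rho\frac{\Lambda S_1}\Gamma\,d\rho .
$$

At the horizon $W$ and $X$ are $O(\varepsilon^{s+2})$. At infinity $W=O(\rho^{-1})$ and $X=O(1)$.

Next apply the gauge vector $TY\partial_t$, which leaves the spatial fields unchanged. It adds $\sqrt f\,(\Gamma T'-LT)/r^2$ to $K^I{}_I$. We achieve $K^I{}_I=0$ by taking

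$$
T=-\Lambda\int_\rho^\infty\frac{S_2}{\Lambda\Gamma}\,d\rho,\qquad S_2=-\frac{r^2K^I{}_I}{\sqrt f}=O(\varepsilon^s).
$$

Because $L/(1-q_H)>s$, we have $T=O(\varepsilon^s)$ at the horizon. At infinity $T$ decays rapidly.

Both transformations preserve (15). At infinity the velocities still decay rapidly, the shift is bounded, and the other perturbations are $O(1/\rho)$ in an orthonormal frame.

**The energy identity.** Up to a constant factor, the Lagrangian of (1) in $3+1$ form is

$$
N\sqrt g\left(K_{ij}K^{ij}-K^2+2|\Pi|^2+2Z\mathcal E_i\mathcal E^i\right)-N\mathcal C,
$$

$$
\mathcal C=\sqrt g\left(-R^{(3)}+2|\nabla\Phi|^2+ZF_{ij}F^{ij}\right).
$$

Let $\mathcal T$ be the integral of the first term, evaluated on $(K_{ij},\Pi,\mathcal E_i)/\lambda$. Let $\mathcal V$ be the second order term of $\int N\mathcal C$. For complex perturbations, each form means the sum of its values on the real and imaginary parts.

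Multiply the linearized equations for the spatial fields and the lapse by the conjugate perturbations, and integrate. The momentum constraint, multiplied by the conjugate of $\beta^i/\lambda$, completes the velocities in the kinetic term. The result is

$$
\lambda^2\mathcal T+\mathcal V=0. \tag{16}
$$

The surface terms contain two perturbations and at most one radial derivative. They are $O(\varepsilon^{2s})$ at the horizon and $O(1/\rho)$ at infinity, so they vanish. The same holds for the integrations by parts below.

Since $K^I{}_I=0$, the term $K^2$ cancels the radial–radial part of $K_{ij}K^{ij}$. What remains is a sum of squares, so $\mathcal T\ge0$.

**The potential energy.** The background is a critical point of $\int N\mathcal C$. We may therefore compute $\mathcal V$ along any curve of fields with the given tangent. Moreover, $\delta N$ only multiplies the linearized constraint $\delta\mathcal C=0$. We may therefore replace it by any function with the same falloff.

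In our gauge we can take the spatial metric and lapse to be

$$
n^2d\rho^2+r^2\gamma_{IJ}(dx^I+b^Id\rho)(dx^J+b^Jd\rho),\qquad N=1/n .
$$

Here $\gamma$ has the round area form, $b$ is divergence free, and $r(\rho)$ is unperturbed. Write

$$
F_{IJ}=Q(1+B)\epsilon_{IJ},\qquad \mathcal F_I=F_{\rho I}-b^JF_{JI},\qquad \hat\partial=\partial_\rho-\mathcal L_b .
$$

The Gauss and Riccati equations for the spheres give the exact formula

$$
\begin{aligned}
\frac{N\mathcal C}{2\sqrt\gamma}={}&-\frac{R_\gamma}2+\frac{\nabla_\gamma^2n}n+rr'\,\hat\partial(n^{-2})+\frac{2rr''+r'^2}{n^2}+\frac{r^2}{8n^2}|\hat\partial\gamma|^2\\
&+\frac{r^2}{n^2}|\hat\partial\Phi|^2+|\nabla_\gamma\Phi|^2+\frac{Q^2Z(1+B)^2}{r^2}+\frac Z{n^2}|\mathcal F|^2 .
\end{aligned}
$$

Choose the curve so that $n^{-2}=f(1+2\nu)$, $b$ and $B$ are linear in the parameter, and $\Phi=\exp\xi$. Now integrate over a sphere. The first term is constant by the Gauss–Bonnet theorem. The second becomes $\int|\nabla_\gamma\ln n|^2$. The next two are linear in the parameter. The cross term $\langle\Phi',b^I\partial_I\xi\rangle$ integrates to zero.

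Let $\xi_1,\xi_2$ be the orthonormal components of $\xi$ along $\partial_\psi,\partial_\varphi$. Then

$$
d\ln Z(\xi)=-2\sqrt A\,\xi_2,\qquad \frac{\mathrm{Hess}Z(\xi,\xi)}{2Z}=2A\xi_2^2+2k\sqrt{A(1-\Psi)}\,\xi_1\xi_2 .
$$

Collecting the second order terms, we find

$$
\begin{aligned}
\frac{\mathcal V}2=\int d\rho\,d\Omega\,\Big[&L\nu^2+4\Delta\nu\langle\Phi',\xi'\rangle+\Delta|\xi'|^2+L|\xi|^2\\
&-2qA\xi_2^2+2kq\sqrt{A(1-\Psi)}\,\xi_1\xi_2+\tfrac13\Delta|\xi\wedge\Phi'|^2\\
&+q(B-2\sqrt A\,\xi_2)^2+\tfrac18\Delta|\hat\partial\gamma|^2+fZ|\mathcal F|^2\Big].
\end{aligned}\tag{17}
$$

The bounds (9) control every indefinite term. Since $L\ge2$ and $\Delta|\Phi'|^2\le\frac49$, the first three terms are at least

$$
2\left(\nu+\Delta\langle\Phi',\xi'\rangle\right)^2+\tfrac19\Delta|\xi'|^2 .
$$

We also have $\int|\xi|^2d\rho=-2\int(\rho-c)\langle\xi,\xi'\rangle d\rho$ and $(\rho-c)^2\le\Delta$. These give the Hardy inequality

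$$
\int\Delta|\xi'|^2d\rho\ge\frac14\int|\xi|^2d\rho .
$$

Finally,

$$
2kq\sqrt A\,|\xi_1\xi_2|\le2\xi_1^2+\tfrac16q^2A\,\xi_2^2 .
$$

After these estimates, the coefficient of $\xi_1^2$ is at least $\frac1{36}$. By (9), the coefficient of $\xi_2^2$ is at least

$$
\frac1{36}+2(1-qA)-\frac{q^2A}6\ \ge\ \frac1{36}-\frac1{6G}+\frac7{9G^2}\ \ge\ \frac{19}{1008}>\frac1{60}.
$$

Therefore, for all parameters and all $j\ge1$,

$$
\begin{aligned}
\frac{\mathcal V}2\ge\int d\rho\,d\Omega\,\Big[&\frac{|\xi|^2}{60}+2\left(\nu+\Delta\langle\Phi',\xi'\rangle\right)^2+q(B-2\sqrt A\,\xi_2)^2\\
&+\frac\Delta8|\hat\partial\gamma|^2+fZ|\mathcal F|^2\Big].
\end{aligned}\tag{18}
$$

If $\mathcal T>0$, then (16) gives $\lambda^2\le0$, contradicting $\mathrm{Re}\,\lambda>0$. Hence $\mathcal T=\mathcal V=0$.

It remains to show that the mode is then pure gauge. By (18), the quantities $\xi$, $\nu$, $B$, $\hat\partial\gamma$ and $\mathcal F$ all vanish. Since $\delta\gamma$ vanishes at the horizon, the spatial perturbation is the Lie derivative of the background along $\zeta^I=\int_c^\rho b^Id\rho$. Subtract this gauge mode.

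Now use $\mathcal T=0$. From $\Pi=0$ and $\varphi'\ne0$ we get $\beta^\rho=0$. From $K_{\rho I}=0$, the shift $\beta^I$ is independent of $\rho$, so it vanishes by (15). From $\mathcal E_i=0$ we get $\delta F_{ti}=0$. The dilaton equation reduces to $(\delta N/N)'\varphi'=0$, and (15) gives $\delta N=0$. This completes the proof of (II).

### 2.4 The Black String as an Entropy Maximum

The catastrophe argument of [2] uses the entropy as a potential function. We now show that the string is its global maximum in spherical symmetry. The proof combines Weierstrass's method of fields with the Misner–Sharp mass, whose use for spherical Penrose inequalities is standard [12].

Consider an asymptotically flat spherical slice of any solution, possibly time dependent, with magnetic charge $Q$ and asymptotic scalars $(\psi_\infty,0)$. Assume that $\psi>0$. Assume that the slice is bounded by a marginal sphere $r=r_H$, on which $\mu=0$ and $q<1$, and that $\mu>0$ outside it. We claim that its ADM mass is at least $M(r_H)$.

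Let $V=\mu e^\chi dt/dr$ be the slope of the slice, so that $|V|<1$. From now on $\Phi_r$ denotes the derivative along the slice. Equations (10) give

$$
\frac{dm}{dr}=\tfrac12\mu r^2\left[|\Phi_r|^2+(1-V^2)|\Phi_*|^2\right]+\tfrac12q .
$$

At each $r$, compare the slice with the static solution of horizon radius $r_H$ that takes the value $\Phi(r)$ at that radius. This solution need not be asymptotically flat. Denote its quantities by hats.

It exists for $r$ near $r_H$ by the inverse function theorem. By (13) it can be continued in $r$ as long as its labels $(\eta,\psi_H)$ remain in a compact part of the region $z<1$. In that region, (7) shows that $z<1$ also holds all the way in to the horizon.

Regard $\hat m$ as a function of $r$ and $\Phi$. Equations (12) and (10) give

$$
\mathrm{grad}\,\hat m=\hat\mu r^2\hat\Phi_r,\qquad \partial_r\hat m=\tfrac12q-\tfrac12\hat\mu r^2|\hat\Phi_r|^2 .
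$$

Consequently,

$$
\frac d{dr}(m-\hat m)+r|\Phi_r|^2(m-\hat m)\ \ge\ \tfrac12\hat\mu r^2|\Phi_r-\hat\Phi_r|^2. \tag{19}
$$

The integrating factor is increasing, hence bounded near $r_H$, where $m-\hat m\to0$. Thus $m\ge\hat m$.

The continuation cannot stop at a finite radius. First, $\theta(1-z)^2=\hat\mu\ge\mu>0$ keeps $z$ away from $1$. Second, $\psi_H\le\psi(r)$, and $x=\tilde x+\frac12\ln\theta$ is bounded because $\theta\ge1-r_H/r$. This confines $\eta$ to a compact subset of $(0,\infty)$. Third, $\psi_H$ stays away from zero because $\psi(r)$ does.

These bounds on the labels persist as $r\to\infty$, so the labels converge to the unique solution of (5). Therefore

$$
\hat m=\frac r2\left[1-\theta(1-z)^2\right]\ \longrightarrow\ \frac12r_He^{-\sigma}(1+\eta_\infty)=M(r_H).
$$

This proves (III). By (19), equality forces $\Phi(r)$ and $m(r)$ to be the static profiles. Since $M$ increases with $r_H$, the string has the largest horizon area at given mass.

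## 3 View from the Bulk

At first order in the gradient expansion, the horizon data determine the shape of the string. Let $R_H(y)$ be its circumference radius with the AdS warp factor removed, where the branes are at $y=0$ and $y=\ell$. In our variables, the formula derived in [2] is

$$
\frac{R_H(y)^2}{r_H^2}=1-\frac{\ell^2q_H\Psi_H}{2r_H^2}\,w\left[\Psi_H-\frac{1-\Psi_H}2\,w\right],\qquad w=(1-\Psi_H)^{-y/\ell}-1 .
$$

As shown there, $R_H$ decreases toward the negative tension brane. By (I), such a non-uniform string exists for all parameters. The bound (8) limits its total deformation:

$$
0<1-\frac{R_H(\ell)^2}{r_H^2}=\frac{\ell^2q_H\Psi_H^3}{4r_H^2(1-\Psi_H)}\le\frac{\ell^2e^{2d_H/\ell}}{4r_H^2}\,\frac{\Psi_H^3}{1+\frac34\alpha^2\Psi_H},
$$

where $d_H$ is the brane separation at the horizon.

We can also determine how the length $d_H$ of the string varies at fixed $Q$ and $\Psi_\infty$. In (5), $\psi(\eta_\infty)$ increases with $\psi_H$ at fixed $x$, and with $x$ at fixed $\psi_H$. Hence $\psi_H$ increases strictly with $r_H$. As $r_H\to\infty$, we have $\eta_\infty\to0$ and $\psi_H\to\psi_\infty$.

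For the opposite limit, note that every trajectory of (3) with $\psi_H>0$ has $\psi\to\infty$. Otherwise $-A_\psi/D$, and hence $p$, would stay bounded away from zero at large $\eta$, and $\psi$ would diverge after all. It follows that (5) forces $\psi_H\to0$ as $r_H\to0$.

Thus $d_H$ decreases strictly from $\infty$ to $d_\infty$ as the mass grows. This proves the trend seen numerically in the long version of [2]. The ratio $\ell e^{d_H/\ell}/r_H$, which must be small for the gradient expansion to hold on the negative tension brane, decreases strictly from $\infty$ to $0$.

## 4 Conclusion

In the two-brane effective theory, the radionic black strings form a single smooth branch for every coupling, charge and asymptotic separation. They have no growing mode in any multipole, and they maximize the horizon area at given mass in spherical symmetry. The radial results rest on the monotonicity property (6). The non-radial result rests on the bounds (9), which make the energy (17) positive.

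These statements are exact for the action (1). They describe the five-dimensional system where the gradient expansion is valid. They do not cover the Kaluza–Klein modes, so they do not exclude a Gregory–Laflamme instability [13] of small strings. Within the effective theory, nonlinear dynamical stability and uniqueness without spherical symmetry remain open.

## References

[1] L. Randall and R. Sundrum, Phys. Rev. Lett. 83, 3370 (1999).

[2] T. Tamaki, S. Kanno and J. Soda, hep-th/0312223; long version, Phys. Rev. D 69, 024010 (2004), hep-th/0307278.

[3] S. Kanno and J. Soda, Phys. Rev. D 66, 083506 (2002).

[4] G. W. Gibbons and K. Maeda, Nucl. Phys. B 298, 741 (1988); D. Garfinkle, G. T. Horowitz and A. Strominger, Phys. Rev. D 43, 3140 (1991).

[5] C. F. E. Holzhey and F. Wilczek, Nucl. Phys. B 380, 447 (1992).

[6] A. Jansen, A. Rostworowski and M. Rutkowski, arXiv:1909.04049.

[7] S. Mignemi and D. L. Wiltshire, hep-th/0408215.

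[8] P. L. McFadden and N. G. Turok, hep-th/0412109.

[9] S. Ferrara, G. W. Gibbons and R. Kallosh, Nucl. Phys. B 500, 75 (1997); G. W. Gibbons, R. Kallosh and B. Kol, Phys. Rev. Lett. 77, 4992 (1996).

[10] V. Moncrief, Ann. Phys. 88, 323 (1974); S. Hollands and R. M. Wald, arXiv:1201.0463; K. Prabhu and R. M. Wald, arXiv:1501.02522.

[11] R. Geroch, Ann. N.Y. Acad. Sci. 224, 108 (1973); P. S. Jang, Phys. Rev. D 20, 834 (1979).

[12] S. A. Hayward, Phys. Rev. Lett. 81, 4557 (1998).

[13] R. Gregory and R. Laflamme, Phys. Rev. Lett. 70, 2837 (1993).
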